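\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pr}{pr}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\PT}{\mathsf{PT}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
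\newtheorem{quest}{Question}

\title[Transversals without Hamel bases or ultrafilters]{Transversals for all partitions of the reals without Hamel bases or ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\ZF+\DC$ is consistent, relative to $\ZF$, with the statement that every partition of the reals has a transversal while every homomorphism between Polish groups is continuous. In the same model there is no Hamel basis, no transcendence basis, no ultrafilter on $\omega$ and no maximal independent family. Thus the Axiom of Choice for arbitrary partitions of the reals yields none of the guiding examples in Schilhan's work on maximal independent sets in hypergraphs. Larson and Zapletal obtained separations of this kind for Borel equivalence relations, from an inaccessible cardinal. Our model is an inner model of a Cohen extension and contains all of its reals.
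\end{abstract}

\maketitle

\section{Introduction}

Vitali sets, Hamel bases and ultrafilters are all usually obtained from a well-order of the continuum, and it is an old problem to determine how much choice each of them really needs. Pincus and Prikry \cite{PP} asked whether a Hamel basis can exist without such a well-order. Beriashvili, Schindler, Wu and Yu \cite{BSWY} showed that it can, and related models were found in \cite{BCSWY} and \cite{HoSh}.

These objects have a common description. A \emph{hypergraph} on $X$ is a family of finite non-empty subsets of $X$, and a set is \emph{independent} if it includes no member of the family. Extending work of Schrittesser \cite{Schr} on graphs, Schilhan \cite{Sch1} proved that analytic hypergraphs have $\mathbf\Delta^1_2$ maximal independent sets in iterated Sacks and splitting extensions of $L$. His guiding examples were ultrafilters, maximal independent families and Hamel bases. In \cite{Sch2} he obtained models without a well-order of the reals in which all projective hypergraphs have maximal independent sets. From an inaccessible he obtained the same for all hypergraphs in $L(\mathbb R)$.

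The simplest hypergraphs come from equivalence relations, where the maximal independent sets are the transversals. When no restriction is placed on the underlying set, this case is the Axiom of Choice itself, so it implies all the others. We ask whether anything of this reduction survives on the reals.

\begin{definition}
$\TR$ is the statement that every equivalence relation on the reals has a transversal.
\end{definition}

This is Form 203 of \cite{HR}. No definability is assumed, and the principle is strong. It gives a Vitali set and an $\omega_1$-sequence of distinct reals. It uniformizes every subset of the plane, and it provides a right inverse for every surjection defined on $\mathbb R$. Together with $\DC$, it gives a maximal independent set for every locally countable hypergraph on $\mathbb R$: choose an enumeration of each connected component and proceed greedily.

We show that $\TR$ is nevertheless compatible with a version of Pettis' theorem for arbitrary sets. This version is a form of the Steinhaus property of Rosendal and Solecki \cite{RS}.

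\begin{definition}
$\PT$ is the statement that whenever a Polish group is covered by sets $Y_n$, $n\in\omega$, some $Y_nY_n^{-1}Y_n$ has non-empty interior.
\end{definition}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $V\models\ZFC$. There is an extension $V[G]$ by Cohen reals with an inner model $N$ that contains all reals of $V[G]$ and satisfies $\ZF+\DC+\TR+\PT$.
\end{thm}

The number of factors in $\PT$ is optimal. The rational translates of a Vitali set $Y$ cover $\mathbb R$, and $Y-Y$ has empty interior. As an application we get the next theorem. Ultrafilters are always non-principal.

\begin{thm}\label{thm:app}
If $\ZF$ is consistent, then so is $\ZF+\DC+\TR$ together with all of the following.
\begin{enumerate}
\item Every homomorphism from a Polish group to a second countable topological group is continuous.
\item Every linear map from a Banach space to a normed space is bounded.
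\item There is no Hamel basis and no transcendence basis of $\mathbb R$ over $\mathbb Q$. In particular, $\mathbb R$ cannot be well-ordered.
\item There is no ultrafilter on $\omega$ and no maximal independent family.
\end{enumerate}
\end{thm}

The closest earlier work is that of Larson and Zapletal \cite[Chapter 13]{LZ}. By balanced forcing over the Solovay model, they add transversals for Borel equivalence relations such as the Vitali relation, and keep all homomorphisms between Polish groups continuous. Our use of three points that are pairwise generic but algebraically dependent is their idea. Balanced extensions contain no $\omega_1$-sequence of distinct reals, so they cannot satisfy $\TR$. The recent separation of the Partition Principle from the Axiom of Choice \cite{OA} concerns a different weakening of choice, in which a surjection is only required to admit some injection in the opposite direction.

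The difficulty with $\TR$ is that every transversal defines new equivalence relations, and these need transversals too. We deal with all of them at once by putting a homogeneous structure on a large Cohen algebra in the ground model. The structure has a well-founded family of subalgebras, called \emph{flats}. Any two flats are in product position, but three need not be. The first property attaches a least flat to every equivalence class, which gives $\TR$. The second leaves room for the triples that give $\PT$.

Several ingredients have classical sources. Least supports are familiar from Cohen's model \cite{HL}, pinned names from \cite{Kan} and \cite{LZ}, and families of pairwise commuting subalgebras from \cite{HeSh}. Descending chains are excluded by a device of Galvin and Prikry \cite{GP}, and the homogeneous structure is built in the manner of Fra\"iss\'e and J\'onsson.

Section 2 introduces flats. Section 3 contains the Main Lemma, which glues algebras that are only pairwise in product position. In Section 4 we build the homogeneous structure and define $N$. Theorems~\ref{thm:main} and~\ref{thm:app} are proved in Section 5, and Section 6 lists some questions.

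\section{Cohen algebras}

We work in $\ZFC$ and refer to \cite{Jech} for forcing and to \cite{Kech} for Polish spaces. Reals are subsets of $\omega$, identified with elements of $2^\omega$.

\begin{enumerate}[(a)]
\item Boolean algebras, subalgebras and embeddings are complete. The subalgebra generated by $X$ is $\gen X$.
\item A \emph{monomial} over a set $\beta\subseteq A$ is a meet of the form $\pm b_1\wedge\dots\wedge\pm b_n$, with distinct $b_i\in\beta$.
\item $\beta$ is a \emph{basis} of $A$ if the monomials over $\beta$ are non-zero and dense in $A$. A \emph{Cohen algebra} is an algebra with a basis. Finite and empty bases are allowed.
\item A basis $\beta$ is \emph{adapted} to a subalgebra $B$ if $B=\gen{\beta\cap B}$.
\item To \emph{adjoin} a set $\gamma$ of new elements to $A$ is to pass to the Cohen algebra with basis $\beta\cup\gamma$. The result does not depend on the basis $\beta$ of $A$.
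\item For a subalgebra $D$, we let $\pr_D(a)=\bigwedge\{d\in D:a\le d\}$.
\end{enumerate}

A Cohen algebra with basis $\beta$ is the completion of the poset of finite partial functions from $\beta$ to $2$. So it is ccc, and a bijection between bases extends to an isomorphism. The following is standard.

\begin{fact}\label{fact}
Let $\beta$ be a basis of $A$.
\begin{enumerate}
\item Each $\gamma\subseteq\beta$ is a basis of $\gen\gamma$. Each $a\in A$ lies in $\gen\gamma$ for some countable $\gamma\subseteq\beta$. For any subsets $\gamma_i\subseteq\beta$ we have $\bigcap_i\gen{\gamma_i}=\gen{\bigcap_i\gamma_i}$.
\item (Exchange) If $\beta$ is adapted to $B$ and $\gamma$ is any basis of $B$, then $(\beta\setminus B)\cup\gamma$ is a basis of $A$.
\item Let $\beta$ be adapted to $B$ and $B'$, and let $D=B\cap B'$. For $a\in B$ and $a'\in B'$, we have $a\wedge a'\neq0$ iff $\pr_D(a)\wedge\pr_D(a')\ne0$.
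\end{enumerate}
\end{fact}

For the last part of (1), note that $a\in\gen\gamma$ iff, for every monomial $m\le a$, the part of $m$ over $\gamma$ is also below $a$. In particular, every element has a least support in $\beta$, and this support is countable.

\begin{definition}
A \emph{geometry} on a Cohen algebra $A$ is a family of subalgebras, called \emph{flats}, with the following properties.
\begin{enumerate}[(G1)]
\item $A$ is a flat, and any intersection of flats is a flat.
\item Every countable subset of $A$ lies in a flat of size at most $\cc$. A set $B\subseteq A$ is a flat whenever each countable subset of $B$ lies in a flat included in $B$.
\item If $B,B'\subseteq C$ are flats, then $C$ has a basis adapted to both $B$ and $B'$.
\item There is no infinite strictly decreasing sequence of flats.
\end{enumerate}
\end{definition}

The flats included in a flat $B$ form the \emph{induced} geometry on $B$. A geometry is determined by the map that sends a countable set to the least flat containing it. By (G3), Fact~\ref{fact}(3) applies to any two flats.

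\section{The Main Lemma}

In the next lemma, the basis $\beta_{ij}$ is allowed to depend on the pair $i,j$. In our application to Polish groups, no single basis will be adapted to all the $A_j$.

\begin{mainlemma}\label{lem:glue}
Let $Z$ be a Cohen algebra with basis $\beta$. Let $A_j$, $j\in J$, be countably many subalgebras, each carrying a geometry. Suppose that for all $i,j\in J$, possibly equal,
\begin{enumerate}[(i)]
\item $Z$ has a basis $\beta_{ij}$ adapted to $A_i$ and $A_j$,
\item $A_i\cap A_j$ is a flat of both $A_i$ and $A_j$, and both induce the same geometry on it.
\end{enumerate}
Then $Z$ has a geometry in which each $A_j$ is a flat with its given geometry, and $\beta$ is adapted to every flat that is not included in any $A_j$.
\end{mainlemma}

\begin{proof}
Fix $\rho\colon Z^\omega\to Z^\omega$ such that $\rho(x)$ is eventually equal to $x$, and $\rho(x)=\rho(y)$ whenever $x$ and $y$ are eventually equal. Call a subalgebra $Y\subseteq Z$ a \emph{hull} if
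\begin{enumerate}[-]
\item $\beta$ and all the $\beta_{ij}$ are adapted to $Y$,
\item $Y\cap A_j$ is a flat of $A_j$ for every $j$,
\item $\rho(x)\in Y^\omega$ for every $x\in Y^\omega$.
\end{enumerate}
The flats of $Z$ will be the hulls together with the flats of the $A_j$. By (ii), the intersection of any of these with $A_j$ is a flat of $A_j$. So the given geometries are induced, and it remains to check the axioms.

(G1) $Z$ is a hull. An intersection of hulls is a hull, by Fact~\ref{fact}(1). An intersection that involves a flat of $A_j$ is a flat of $A_j$.

(G2) Starting from a countable set, close off for $\omega_1$ steps under complements, countable joins, supports in the chosen bases and $\rho$. Also, for each countable subset that lies in some $A_j$, add the least flat of $A_j$ containing it. The result is a hull of size at most $\cc$.

Now suppose that each countable subset of $B$ lies in a flat included in $B$. If $B\subseteq A_j$ for some $j$, we apply (G2) in $A_j$. Otherwise choose $b_j\in B\setminus A_j$ for every $j$. Any flat containing all the $b_j$ is a hull, so each countable subset of $B$ lies in a hull included in $B$. By the ccc, and by (G2) in the $A_j$, $B$ is then a hull.

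(G3) Let $B,B'\subseteq C$ be flats. If $C$ is included in some $A_j$, we apply (G3) there. So assume that $C$ is a hull, and put $C_j=C\cap A_j$. The set $\beta_{ij}\cap C$ is a basis of $C$ adapted to $C_i$, to $C_j$ and to all hulls included in $C$. Up to symmetry there are three cases.

\emph{Case 1: $B$ and $B'$ are hulls.} Then $\beta\cap C$ works.

\emph{Case 2: $B\subseteq A_i$ and $B'$ is a hull.} Take a basis of $C_i$ adapted to $B$ and $B'\cap A_i$, and exchange it into $\beta_{ii}\cap C$. The new basis is adapted to $B$. It is also adapted to $B'$, because $B'$ is generated by $B'\cap A_i$ together with elements of $\beta_{ii}\setminus A_i$.

\emph{Case 3: $B\subseteq A_i$ and $B'\subseteq A_j$.} Put $D=C_i\cap C_j$. Take
\begin{enumerate}[-]
\item a basis $\delta$ of $D$ adapted to $B\cap D$ and $B'\cap D$,
\item a basis $\gamma$ of $C_i$ adapted to $B$ and $D$,
\item a basis $\gamma'$ of $C_j$ adapted to $B'$ and $D$.
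\end{enumerate}
By exchange, $\delta\cup(\gamma\setminus D)$ is a basis of $C_i$. It is adapted to $B$, because $B$ is generated by $B\cap D$ together with elements of $\gamma\setminus D$. Likewise, $\delta\cup(\gamma'\setminus D)$ is a basis of $C_j$ adapted to $B'$. Exchange the first of these into $\beta_{ij}\cap C$. The result is still adapted to $C_j$, so we can exchange the second as well. We obtain
\[
\delta\cup(\gamma\setminus D)\cup(\gamma'\setminus D)\cup\bigl((\beta_{ij}\cap C)\setminus(C_i\cup C_j)\bigr),
\]
which is as required.

(G4) Suppose that $Y_0\supsetneq Y_1\supsetneq\cdots$ are flats. By (G4) in the $A_j$, they are all hulls. Choose $x(n)\in Y_n\setminus Y_{n+1}$ for every $n$, and fix $n$ with $\rho(x)(n)=x(n)$. Replacing $x(0),\dots,x(n)$ by $0$ gives a sequence in $Y_{n+1}$ with the same image under $\rho$. Hence $x(n)\in Y_{n+1}$, a contradiction.
\end{proof}

We also need to pass through limit stages. A \emph{chain} is a sequence of Cohen algebras $Z_\xi$ with geometries and bases $\beta_\xi$ such that
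\begin{enumerate}[-]
\item for $\xi<\eta$, $Z_\xi$ is a flat of $Z_\eta$ with the induced geometry, and $\beta_\xi\subseteq\beta_\eta$,
\item for limit $\eta$, $\beta_\eta=\bigcup_{\xi<\eta}\beta_\xi$,
\item if $\cf\eta=\omega$, then $\beta_\eta$ is adapted to every flat of $Z_\eta$ that is not included in an earlier $Z_\xi$.
\end{enumerate}

\begin{lemma}\label{lem:chain}
Every chain of limit length $\lambda$ can be extended by a term $Z_\lambda$.
\end{lemma}

\begin{proof}
Let $Z_\lambda$ be the Cohen algebra with basis $\beta_\lambda=\bigcup_{\xi<\lambda}\beta_\xi$. If $\cf\lambda=\omega$, apply the Main Lemma to a cofinal $\omega$-sequence of the $Z_\xi$.

Suppose $\cf\lambda>\omega$, so that $Z_\lambda=\bigcup_{\xi<\lambda}Z_\xi$. Declare $B$ to be a flat if $B\cap Z_\xi$ is a flat of $Z_\xi$ for every $\xi<\lambda$. Every countable set lies in some $Z_\xi$, so (G1), (G2) and (G4) are inherited.

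Call a flat \emph{unbounded} if it is included in no $Z_\xi$. If $B$ is unbounded, there are cofinally many $\eta<\lambda$ of cofinality $\omega$ such that $B\cap Z_\eta$ is included in no earlier term. Hence $\beta_\lambda$ is adapted to $B$.

For (G3), we may assume that $C$ is unbounded. Choose $\xi$ so that each of $B,B'$ is either unbounded or included in $Z_\xi$. Take a basis of $C\cap Z_\xi$ adapted to $B\cap Z_\xi$ and $B'\cap Z_\xi$, and exchange it into $\beta_\lambda\cap C$.
\end{proof}

\section{The model}

\subsection{Systems}

We now add operations to our algebras. Applied to a flat $B$, an operation will enumerate a larger flat that contains many copies of each extension of $B$, as far as earlier operations can see. These enumerations will be used to choose representatives.

A \emph{signature} is a set $\Sigma$ of \emph{symbols}. Each $s\in\Sigma$ has a \emph{level} $\ell(s)<\omega_1$ and a countable set $S_s\subseteq\Sigma$ of \emph{predecessors}, all of smaller level. We require that $S_t\subseteq S_s$ for $t\in S_s$. A set $S\subseteq\Sigma$ is \emph{initial} if it is countable and $S_s\subseteq S$ for all $s\in S$. We put $\lambda_s=\beth_{\ell(s)+1}$. A set is \emph{small} if its size is less than $\beth_{\omega_1}$.

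A \emph{presystem} consists of a Cohen algebra with a geometry, a signature, and a partial operation $F_s$ for each symbol $s$. The arguments of $F_s$ are flats of size at most $\lambda_s$. Its values are sequences of length $2^{\lambda_s}$ of elements of the algebra.

An \emph{embedding} $h$ of presystems maps the first algebra isomorphically onto a flat of the second, with its induced geometry. It also maps symbols injectively to symbols, with $\ell(h(s))=\ell(s)$ and $S_{h(s)}=h[S_s]$. Finally, $F_{h(s)}(h[B])=h\circ F_s(B)$ whenever $F_s(B)$ is defined.

\begin{definition}
Let $S$ be initial. A flat $B$ is \emph{$S$-closed} if the following holds for every $s\in S$ and every $S_s$-closed flat $B'\subseteq B$ of size at most $\lambda_s$: the value $F_s(B')$ is defined and has all its entries in $B$.
\end{definition}

This is a recursion on $\sup\{\ell(s)+1:s\in S\}$. An intersection of $S$-closed flats is $S$-closed.

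\begin{lemma}\label{lem:abs}
Let $h$ be an embedding and let $B$ be $S$-closed. A flat $B'\subseteq B$ is $S$-closed iff $h[B']$ is $h[S]$-closed.
\end{lemma}

\begin{proof}
We use induction on $\sup\{\ell(s)+1:s\in S\}$. For $s\in S$, the inductive hypothesis shows that the $S_{h(s)}$-closed flats in $h[B']$ are exactly the images of the $S_s$-closed flats in $B'$. On those of size at most $\lambda_s$, the operation $F_s$ is defined, because $B$ is $S$-closed, and it is preserved by $h$.
\end{proof}

The following three notions are defined by simultaneous recursion on levels.

\begin{definition}\leavevmode
\begin{enumerate}
\item A presystem is a \emph{system} if, whenever $F_s(B)$ is defined, $B$ is $S_s$-closed and $F_s(B)$ enumerates an $S_s$-closed flat $U\supseteq B$ that is $s$-rich over $B$. Repetitions are allowed in the enumeration.
\item An \emph{$S$-algebra} is a system with signature $S$ whose whole algebra is $S$-closed. An $S$-closed flat of a system is regarded as an $S$-algebra in the obvious way.
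\item $U$ is \emph{$s$-rich over $B$} if every $S_s$-algebra of size at most $\lambda_s$ that extends $B$ has $\lambda_s^+$ embeddings into $U$ that fix $B$ and $S_s$ pointwise, and whose ranges pairwise intersect in $B$.
\end{enumerate}
\end{definition}

Richness depends only on the $S_s$-algebra $U$ and on $B$. So, by Lemma~\ref{lem:abs}, the requirement on a value $F_s(B)$ persists under embeddings. This gives the following.

\begin{lemma}\label{lem:gluesys}
In Main Lemma~\ref{lem:glue}, suppose that the $A_j$ are systems. Suppose that their signatures agree on common symbols, and that their operations agree wherever two of them are defined. Then the union of the signatures and operations makes $Z$ a system, and the inclusions are embeddings. The same holds for the limit of a chain of systems in Lemma~\ref{lem:chain}. \qed
\end{lemma}

\subsection{A homogeneous system}

A small system $Y$ with a countable signature is \emph{compatible} with a system $Z$ if the following hold. The set $Y\cap Z$ is a flat of both, with the same Boolean structure and geometry. The signatures agree on common symbols. The operations agree wherever both are defined.

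\begin{prop}\label{prop:univ}
There is a system $\B$, which is not small, with the following properties.
\begin{enumerate}[(U1)]
\item If $Y$ is compatible with $\B$, there is an embedding of $Y$ into $\B$ that fixes $Y\cap\B$ and the common symbols pointwise. Its range can be chosen to meet a given small set only inside $Y\cap\B$.
\item If $S$ is initial and $\alpha<\omega_1$ is above its levels, there is a symbol $s$ with $S_s=S$ and $\ell(s)=\alpha$.
\item $F_s(B)$ is defined for every $S_s$-closed flat $B$ of size at most $\lambda_s$.
\item If $S$ is initial and $\alpha$ is above its levels, every subset of $\B$ of size at most $\beth_{\alpha+1}$ lies in an $S$-closed flat of size at most $\beth_{\alpha+1}$. This flat can be chosen so that a given basis of $\B$ is adapted to it.
\end{enumerate}
\end{prop}

\begin{proof}
We build a chain of systems, starting from $Z_0=\{0,1\}$ with the empty signature.

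Suppose that $Y$ is compatible with $Z_\xi$, and let $C=Y\cap Z_\xi$. Take a basis $\gamma$ of $Y$ adapted to $C$. Let $Z_{\xi+1}$ result from adjoining $\gamma\setminus C$ to $Z_\xi$, and put $\beta_{\xi+1}=\beta_\xi\cup(\gamma\setminus C)$. We identify $Y$ with the subalgebra generated by $\gamma$. By (G3) and exchange, $Z_\xi$ has a basis containing $\gamma\cap C$. Adding $\gamma\setminus C$ to it gives a basis of $Z_{\xi+1}$ adapted to both $Z_\xi$ and $Y$. So Lemma~\ref{lem:gluesys} makes $Z_{\xi+1}$ a system that extends $Z_\xi$ and $Y$. We call this step \emph{attaching} $Y$.

The construction has $(\beth_{\omega_1})^+$ rounds. At the start of a round, list the systems compatible with the current one, up to isomorphism over the common part. Go through the list, rename the remaining elements and symbols of each entry to be new, and attach the entry if it is still compatible. At limits use Lemmas~\ref{lem:chain} and~\ref{lem:gluesys}. Let $\B$ be the final limit.

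Every small set of elements and symbols appears before some round begins. If $Y$ is compatible with $\B$, it is compatible with every stage that contains the common part. So a copy of $Y$ is attached in every sufficiently late round, which proves (U1).

For (U2), apply (U1) to the algebra $\{0,1\}$ with signature $S\cup\{s\}$, where $s$ is new and no operation is defined. By the Main Lemma, every Cohen algebra has a geometry in which $\{0,1\}$ is a flat. So (U1) also shows that $\B$ is not small.

Next, (U4) holds for $S$ as soon as (U3) holds for the symbols in $S$. Indeed, their operations have arguments of size at most $\beth_\alpha$ and values of length at most $\beth_{\alpha+1}$, and $(\beth_{\alpha+1})^{\beth_\alpha}=\beth_{\alpha+1}$. It suffices to close off for $(\beth_\alpha)^+$ steps under these operations, least flats of countable sets, and supports in the given basis.

We prove (U3) by induction on $\ell(s)$. Let $B$ be $S_s$-closed and of size at most $\lambda_s$. Up to isomorphism over $B$, at most $2^{\lambda_s}$ many $S_s$-algebras of size at most $\lambda_s$ extend $B$. Each of them is compatible with $\B$ once its other elements are renamed, because $B$ is $S_s$-closed. By (U1), each has $\lambda_s^+$ embeddings into $\B$ over $B$ whose ranges pairwise intersect in $B$. By the inductive hypothesis and (U4), all these ranges lie in an $S_s$-closed flat $U$ of size at most $2^{\lambda_s}$. Then $U$ is $s$-rich over $B$.

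Suppose that $F_s(B)$ were undefined. Expand the $S_s$-algebra $U$ by the symbol $s$ and a single value $F_s(B)$ enumerating $U$. This system is compatible with $\B$, so (U1) shows that $F_s(B)$ is defined after all.
\end{proof}

Fix $\B$ for the rest of the paper. A \emph{support} is a pair $(S,D)$, where $S$ is initial and $D$ is a small $S$-closed flat. By (U4), any small subset of $\B$ and any countable set of symbols are contained in a support. So are any countably many supports.

Let $\cP$ be the set of isomorphisms between supports. It is closed under inverses, compositions and restrictions to supports. By Lemma~\ref{lem:abs}, every embedding of a support into $\B$ belongs to $\cP$.

\begin{lemma}\label{lem:bf}
Every $h\in\cP$ has an extension in $\cP$ whose domain and range include a given support.
\end{lemma}

\begin{proof}
Let $(S,A)$ be a support that includes the domain of $h$. Form a copy of this $S$-algebra in which the domain of $h$ is replaced by the range of $h$, and all other elements and symbols are new. The copy is compatible with $\B$, so (U1) extends $h$ to $(S,A)$. Now do the same for the inverse.
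\end{proof}

\subsection{Symmetric names}

Forcing with $\cP$, ordered by extension, adds a permutation $\pi$ of $\B$ and of its symbols. We call $\pi$ a \emph{generic automorphism}. Its restriction to any support belongs to $\cP$, and $\pi^{-1}$ is a generic automorphism as well. If $G$ is generic over $V[\pi]$ for the poset $\B^+=\B\setminus\{0\}$, then both $G$ and $\pi G$ are generic over $V$. Generic automorphisms only serve to verify facts about $V$.

A sequence $r\in\B^\omega$ serves as a name for the real $r^G=\{n:r(n)\in G\}$. Every real of $V[G]$ has this form, with $r\in V$. We write $hr$ for $h\circ r$.

\begin{definition}
A $\B$-name $\dot x\in V$ is \emph{symmetric over} a support $(S,D)$ if $\dot x^{\pi G}=\dot x^G$ whenever $\pi$ is a generic automorphism that fixes $S$ and $D$ pointwise and $G$ is generic over $V[\pi]$.
\end{definition}

\begin{lemma}\label{lem:sym}
Let $\dot x$ be symmetric over $(S,D)$ and let $\varphi$ be a $\Delta_0$ formula. Let $h\in\cP$ fix $S$ and $D$ pointwise, and suppose that its domain contains $p$ and the entries of $r_1,\dots,r_n$. If $p\Vdash\varphi(\dot x,r_1,\dots,r_n)$, then $h(p)\Vdash\varphi(\dot x,hr_1,\dots,hr_n)$.
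\end{lemma}

\begin{proof}
Suppose that $q\le h(p)$ forces the negation. Take a generic automorphism $\pi\supseteq h$, and a filter $G\ni\pi^{-1}(q)$ that is generic over $V[\pi]$. Then $p\in G$ and $q\in\pi G$. But $\dot x^{\pi G}=\dot x^G$ and $(hr_i)^{\pi G}=r_i^G$ for all $i$, a contradiction.
\end{proof}

A set $X\subseteq\B^+\times\B^\omega$ in $V$ is \emph{invariant over} $(S,D)$ if it is closed under the maps $(p,r)\mapsto(h(p),hr)$, where $h\in\cP$ fixes $S$ and $D$ pointwise. For a generic $G$ we put
\[
X^G=\{r^G:(p,r)\in X,\ p\in G\},\qquad
\Gamma^G=\{X^G: X\text{ is invariant over some support}\}.
\]
Our model is $N=L(\Gamma^G)$, the least inner model of $\ZF$ that has $\Gamma^G$ as an element.

\begin{lemma}\label{lem:N}\leavevmode
\begin{enumerate}
\item Every set of reals with a symmetric name is in $\Gamma^G$. In particular, $N$ contains all reals of $V[G]$.
\item Every element of $N$ has a symmetric name.
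\item $N\models\DC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\dot x$ is a symmetric name for a set of reals, then $X=\{(p,r):p\Vdash r\in\dot x\}$ is invariant by Lemma~\ref{lem:sym}, and $X^G=\dot x^G$. The name for $\{r^G\}$ is symmetric over any support that contains the entries of $r$.

(2) Let $X$ be invariant over $(S,D)$, let $\pi$ be a generic automorphism, and let $h_0$ be the restriction of $\pi$ to $(S,D)$. Then
\[
\pi[X]=\{(h(p),hr):(p,r)\in X,\ h\in\cP,\ h\supseteq h_0\}.
\]
The inclusion from left to right is clear. For the other, note that $\pi^{-1}\circ h$ belongs to $\cP$ and fixes $S$ and $D$. The formula and Lemma~\ref{lem:bf} show that $\pi[X]$ is in $V$ and is invariant over the range of $h_0$. It equals $X$ if $h_0$ is the identity. Moreover $\pi[X]^{\pi G}=X^G$. Applying this to $\pi^{-1}$ as well, we get $\Gamma^{\pi G}=\Gamma^G$. So the canonical names for $\Gamma^G$ and $X^G$ are symmetric over $(S,D)$.

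Let $\langle X_n:n\in\omega\rangle\in V$ be a sequence of invariant sets. They are invariant over a common support. By (1), the join $\{0^n1^\frown x:n\in\omega,\ x\in X_n^G\}$ is in $\Gamma^G$. Thus finitely many members of $\Gamma^G$ and finitely many reals can be coded by one member of $\Gamma^G$. It follows that there is a surjection $\Phi\colon\mathrm{Ord}\times\Gamma^G\to N$ that is definable over $N$ from $\Gamma^G$, by a formula not depending on $G$. The canonical name for $\Phi(\xi,X^G)$ is symmetric.

(3) By the ccc, any $\omega$-sequence in $V[G]$ of members of $\Gamma^G$ can be computed from a join as above and a real. So it belongs to $N$.

Let $R\in N$ be a relation on a non-empty set in which every point has a successor. In $V[G]$, choose pairs $(\xi_n,A_n)$ so that the points $\Phi(\xi_n,A_n)$ form an $R$-chain. At each step, take $\xi_n$ least such that a suitable $A_n$ exists. The sequence of the $A_n$ is in $N$, and the $\xi_n$ can be recovered from it in $N$.
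\end{proof}

\section{Main results and applications}

\subsection{Transversals}

\begin{thm}\label{thm:TR}
$N\models\TR$.
\end{thm}

\begin{proof}
Let $E\in N$ be an equivalence relation on the reals. Take a name $\dot E$ for it that is symmetric over some $(S,D)$. We may assume that $\dot E$ is forced to be an equivalence relation, by letting it name equality whenever it is not one. By (U2), fix a symbol $s$ with $S_s=S$ and $|D|\le\lambda_s$.

Let $\cA$ be the set of $S$-closed flats of size at most $\lambda_s$ that include $D$. It is closed under intersections. By (U4), every set of size at most $\lambda_s$ lies in a member of $\cA$. In this proof, a map \emph{over $B$} is a member of $\cP$ that fixes $S$ and $B$ pointwise.

Say that $(p,r)\in\B^+\times\B^\omega$ is \emph{pinned at} $B\in\cA$ if
\[
p\wedge h(p)\Vdash r\mathrel{\dot E}hr
\]
for every $h$ over $B$ whose domain contains $p$ and the entries of $r$. This is vacuous when $p\wedge h(p)=0$. By Lemma~\ref{lem:bf}, the property is preserved when $p$ is strengthened.

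It is also preserved by maps over $D$. That is, if $(p,r)$ is pinned at $B$, and $k$ is a map over $D$ defined on these objects, then $(k(p),kr)$ is pinned at $k[B]$. Indeed, given $h$ over $k[B]$, extend $k$ so that its range includes the domain and range of $h$. Then $k^{-1}hk$ is a map over $B$, and Lemma~\ref{lem:sym} applies to $k$.

In $V[G]$, call $B\in\cA$ an \emph{anchor} of an $E$-class $K$ if some pair $(p,r)$ with $p\in G$ and $r^G\in K$ is pinned at $B$. Every class has an anchor, since $(1,r)$ is pinned at any $B\in\cA$ containing the entries of $r$.

\begin{claim}\label{cl:meet}
If $B_1$ and $B_2$ are anchors of $K$, then so is $B=B_1\cap B_2$.
\end{claim}

\begin{proof}
Let $(p_i,r_i)$ witness that $B_i$ is an anchor. Choose $p\in G$ below $p_1\wedge p_2$ that forces $r_1\mathrel{\dot E}r_2$, and put $r=r_1$. Then $(p,r)$ is pinned at $B_1$. It is also pinned at $B_2$. For if $h$ is over $B_2$ and has a large enough domain, then $p\wedge h(p)$ forces
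\[
r_1\mathrel{\dot E}r_2\mathrel{\dot E}hr_2\mathrel{\dot E}hr_1 .
\]

Choose $A\in\cA$ containing $B_1$, $B_2$, $p$ and the entries of $r$. Let $\beta$ be a basis of $A$ adapted to $B_1$ and $B_2$. Partition it into
\[
\beta_0=\beta\cap B,\qquad \beta_1=(\beta\cap B_1)\setminus B,\qquad \beta_2=(\beta\cap B_2)\setminus B,\qquad \beta_3=\beta\setminus(B_1\cup B_2).
\]
By strengthening $p$ within $G$, we may assume that it is a monomial over $\beta$. We show that $(p,r)$ is pinned at $B$.

\emph{Step 1. Let $h,h'$ be maps over $B$ with domain $(S,A)$, such that $h[A]\cap h'[A]=B$. Then $h(p)\wedge h'(p)\Vdash hr\mathrel{\dot E}h'r$.}

Let $0\ne q\le h(p)\wedge h'(p)$. Take $C\in\cA$ containing $h[A]$, $h'[A]$ and $q$. By (G3) and two exchanges, $C$ has a basis that includes $\beta_0\cup h[\beta_1]\cup h'[\beta_1]$. Let $Y$ result from adjoining to $C$ a new copy $\beta_2^*$ of $\beta_2$ and two new copies $\beta_3^*,\beta_3^{**}$ of $\beta_3$. Define Boolean embeddings $k,k'\colon A\to Y$ by
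\begin{align*}
k\restriction B_1&=h\restriction B_1, & k&\colon\beta_2\to\beta_2^*, & k&\colon\beta_3\to\beta_3^*,\\
k'\restriction B_1&=h'\restriction B_1, & k'&\colon\beta_2\to\beta_2^*, & k'&\colon\beta_3\to\beta_3^{**}.
\end{align*}
Then $k$ and $k'$ agree on $B_2$. The resulting basis of $Y$ is adapted to $C$, $k[A]$ and $k'[A]$, and
\[
C\cap k[A]=h[B_1],\qquad C\cap k'[A]=h'[B_1],\qquad k[A]\cap k'[A]=k[B_2].
\]

Transport the $S$-algebra structure of $A$ along $k$ and $k'$. Each of the three intersections is an $S$-closed flat of both algebras concerned, with the same structure in both. So Lemma~\ref{lem:gluesys} makes $Y$ a system with signature $S$, and it is compatible with $\B$. By (U1), we may assume that $Y\subseteq\B$. Then $k,k'\in\cP$.

The parts of $k(p)$ and $k'(p)$ that lie in $C$ are above $q$. Their parts over $\beta_2^*$ are equal, and their remaining parts are over the disjoint sets $\beta_3^*$ and $\beta_3^{**}$. Hence $q'=q\wedge k(p)\wedge k'(p)\ne0$.

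Now $kh^{-1}$ is over $h[B_1]$, $k'k^{-1}$ is over $k[B_2]$, and $h'k'^{-1}$ is over $h'[B_1]=k'[B_1]$. Since $(p,r)$ is pinned at $B_1$ and $B_2$, the condition $q'$ forces
\[
hr\mathrel{\dot E}kr\mathrel{\dot E}k'r\mathrel{\dot E}h'r .
\]
As $q$ was arbitrary, Step 1 follows.

\emph{Step 2. The general case.} Let $h$ be any map over $B$ as in the definition of pinning. By extending and restricting it, we may assume that its domain is $(S,A)$. Let $0\ne q\le p\wedge h(p)$, and take $C\in\cA$ containing $A$, $h[A]$ and $q$. By (U1), there is $h'$ over $B$ with domain $(S,A)$ and $h'[A]\cap C=B$. We have
\[
\pr_B(q)\le\pr_B(p)=\pr_B(h'(p)),
\]
so $q\wedge h'(p)\ne0$ by Fact~\ref{fact}(3). Apply Step 1 to the pairs $(\mathrm{id},h')$ and $(h,h')$. It shows that $q\wedge h'(p)$ forces $r\mathrel{\dot E}h'r\mathrel{\dot E}hr$. As $q$ was arbitrary, $p\wedge h(p)\Vdash r\mathrel{\dot E}hr$.
\end{proof}

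By (G4), inclusion is well-founded on the flats of $V$, and it remains so in $V[G]$. So Claim~\ref{cl:meet} gives each class $K$ a least anchor $B_K$.

\begin{claim}\label{cl:real}
There is $\sigma\in(2^{\lambda_s})^\omega\cap V$ such that $(F_s(B_K)\circ\sigma)^G\in K$.
\end{claim}

\begin{proof}
Let $B=B_K$, and let $U$ be the flat enumerated by $F_s(B)$. Let $(p,r)$ witness that $B$ is an anchor. Choose $A\in\cA$ containing $B$, $p$ and the entries of $r$. It suffices to find an embedding $h\colon A\to U$ over $B$ with $h(p)\in G$. For then $(hr)^G\in K$, and $hr\in V$ is a sequence in $U$.

Let $0\ne q\le p$, and let $C$ be a flat of size at most $\cc$ containing $q$. By richness, there are $\lambda_s^+>\cc$ embeddings $h\colon A\to U$ over $B$ for which the sets $h[A]\setminus B$ are pairwise disjoint. For one of them, $D'=h[A]\cap C$ is included in $B$. Then $\pr_{D'}(q)\le\pr_{D'}(p)=\pr_{D'}(h(p))$, so $q\wedge h(p)\ne0$. The claim follows by genericity.
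\end{proof}

Fix in $V$ a well-order of $(2^{\lambda_s})^\omega$. For each class $K$, take the least $\sigma$ as in Claim~\ref{cl:real} and select the real $(F_s(B_K)\circ\sigma)^G$. Let $\dot T$ name the resulting transversal.

We check that $\dot T$ is symmetric over any support that contains $S\cup\{s\}$ and $D$. Let $\pi$ be a generic automorphism that fixes such a support pointwise. Then $\dot E^{\pi G}=\dot E^G$. The map $\pi$ permutes $\cA$ and preserves pinning, and $(\pi r)^{\pi G}=r^G$ for all $r$. So the least anchor of $K$ with respect to $\pi G$ is $\pi[B_K]$. Since $\pi(s)=s$, we have $F_s(\pi[B_K])=\pi\circ F_s(B_K)$. Hence each $\sigma$ yields the same real for $G$ and for $\pi G$, and the same element of $K$ is selected.

By Lemma~\ref{lem:N}(1), $\dot T^G\in N$.
\end{proof}

\subsection{Polish groups}

\begin{thm}\label{thm:PT}
$N\models\PT$.
\end{thm}

\begin{proof}
Suppose that in $N$ a Polish group $\HH$ and a cover $\langle Y_n:n\in\omega\rangle$ form a counterexample. Then $\HH$ is not discrete, so it has no isolated points. Fix a homeomorphism $e$ from a dense $G_\delta$ subset of $2^\omega$ onto a dense $G_\delta$ subset of $\HH$. For $x\in\dom e$, let $f(x)$ be the least $n$ with $e(x)\in Y_n$. Put $f(x)=0$ for the other reals. For each $n$ and each non-empty set $U$ in a countable base of $\HH$, choose
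\[
g_{n,U}\in U\setminus Y_nY_n^{-1}Y_n .
\]

A single real codes $\HH$, its base, $e$ and all the $g_{n,U}$. Take a name $z\in\B^\omega$ for this real. By mixing, we may assume that $z$ is forced to code a perfect Polish group, a base, a homeomorphism as above, and points $g_{n,U}\in U$. Take a symmetric name $\dot f$ for $f$ that is forced to be a function from the reals to $\omega$. Some $q_0\in G$ forces the following:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{for no $n$ and $U$ are there $x_1,x_2,x_3\in\dom e$ with $\dot f(x_i)=n$ for $i=1,2,3$ and $g_{n,U}=e(x_1)e(x_3)^{-1}e(x_2)$.}
\end{equation}

From now on we work in $V$. Choose a support $(S,D)$ over which $\dot f$ is symmetric, such that $D$ contains $q_0$ and the entries of $z$. So $\HH$, $e$ and the $g_{n,U}$ are coded in the extension $V^D$.

Let $\beta$ be a basis of $\B$ adapted to $D$, and put $\delta=\beta\cap D$. Since $\B$ is not small, there is an injective $\omega$-sequence $c$ in $\beta\setminus D$. We write $c$ for its range as well. Choose $p\le q_0$ and $n$ with $p\Vdash\dot f(c)=n$. By (U4), there is a small $S$-closed flat $A$ that contains $D$, $c$ and $p$, and to which $\beta$ is adapted. Write $\beta\cap A$ as a disjoint union $\delta\cup c\cup\gamma$. By strengthening $p$, we may assume that
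\[
p=d\wedge m\wedge m',
\]
where $d$, $m$ and $m'$ are monomials over $\delta$, $c$ and $\gamma$ respectively. The monomial $m$ says that $c$ belongs to a certain basic clopen set $O\subseteq2^\omega$.

In $V^D$, choose a non-empty open set $O'\subseteq\HH$ with $e^{-1}[O']\subseteq O$. Choose a basic open set $U\subseteq O'O'^{-1}O'$, and put $g=g_{n,U}$. Then
\[
W=\{(y_1,y_2)\in O'\times O':y_2g^{-1}y_1\in O'\}
\]
is a non-empty open set.

Adjoin to $D$ two new copies $c_1,c_2$ of $c$, and call the result $Z_0$. Over $V^D$, this algebra adds a Cohen generic pair $(e(c_1),e(c_2))\in\HH^2$. Let $c_3\in Z_0^\omega$ be the name for
\[
e^{-1}\bigl(e(c_2)\,g^{-1}\,e(c_1)\bigr).
\]
In $V^D$, the maps
\[
(y_1,y_2)\mapsto(y_1,\,y_2g^{-1}y_1)\qquad\text{and}\qquad(y_1,y_2)\mapsto(y_2g^{-1}y_1,\,y_2)
\]
are homeomorphisms of $\HH^2$. Through $e$, they induce automorphisms of the regular open algebra of $2^\omega\times2^\omega$. Now $Z_0$ is the iteration of $D$ with that algebra. So we obtain automorphisms of $Z_0$ that fix $D$ pointwise and send $(c_1,c_2)$ to $(c_1,c_3)$ and to $(c_3,c_2)$ respectively. Consequently, $\delta\cup c_i\cup c_j$ is a basis of $Z_0$ for all $i\ne j$.

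Let $Z$ result from adjoining to $Z_0$ three new copies $\gamma_1,\gamma_2,\gamma_3$ of $\gamma$. For $i=1,2,3$, let $k_i\colon A\to Z$ be the Boolean embedding that fixes $D$ and sends $c$ to $c_i$ and $\gamma$ to $\gamma_i$. For $i\ne j$, the set
\[
\delta\cup c_i\cup c_j\cup\gamma_1\cup\gamma_2\cup\gamma_3
\]
is a basis of $Z$ adapted to $k_i[A]$ and $k_j[A]$. It shows that $k_i[A]\cap k_j[A]=D$.

Transport the $S$-algebra structure of $A$ along each $k_i$. Since $D$ is $S$-closed, Lemma~\ref{lem:gluesys} makes $Z$ a system compatible with $\B$. By (U1), we may assume that $Z\subseteq\B$. Then each $k_i$ belongs to $\cP$ and fixes $S$ and $D$.

Let $q=k_1(p)\wedge k_2(p)\wedge k_3(p)$. It is the meet of $d$, the Boolean value of ``$c_1,c_2,c_3\in O$'', and monomials over the disjoint sets $\gamma_i$. The set $W$ is forced to be non-empty and open, and $(e(c_1),e(c_2))$ is Cohen generic over $V^D$. Hence $q\ne0$.

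We have $q\le q_0$, since $k_1(q_0)=q_0$. By Lemma~\ref{lem:sym}, $q$ forces $\dot f(c_i)=n$ for $i=1,2,3$. By the definition of $c_3$, it forces $g=e(c_1)e(c_3)^{-1}e(c_2)$. This contradicts $(*)$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:N} and Theorems~\ref{thm:TR} and~\ref{thm:PT}.

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
We may apply Theorem~\ref{thm:main} over $L$. So it suffices to derive (1)--(4) in $\ZF+\DC+\PT$.

(1) Let $\varphi\colon\HH\to\HH'$ be a homomorphism, and let $O$ be a neighborhood of the identity in $\HH'$. The basic open sets $W$ that satisfy $(WW^{-1}W)(WW^{-1}W)^{-1}\subseteq O$ cover $\HH'$. By $\PT$, one of them has a preimage $Y$ such that $Z=YY^{-1}Y$ has non-empty interior. Then $ZZ^{-1}$ is a neighborhood of the identity that $\varphi$ maps into $O$.

(2) By $\DC$, an unbounded linear map $T$ is already unbounded on some separable closed subspace. Cover this subspace by the sets $\{x:\|Tx\|\le n\}$. By $\PT$, $T$ is bounded on a non-empty open subset of it, a contradiction.

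(3) A coordinate functional of a Hamel basis is a discontinuous homomorphism $\mathbb R\to\mathbb R$. Now let $B$ be a transcendence basis and let $b\in B$. The derivation $\partial/\partial b$ of $\mathbb Q(B)$ extends uniquely to each finite extension, and therefore to $\mathbb R$. The extension is additive, vanishes on $\mathbb Q$ and is not zero, so it is discontinuous. Both conclusions contradict (1).

(4) The characteristic function of an ultrafilter is a discontinuous homomorphism from $(2^\omega,+)$ to $\mathbb Z/2$, which contradicts (1).

Suppose that $\mathcal I$ is a maximal independent family. For a finite partial function $\sigma\colon\mathcal I\to2$, the set
\[
b_\sigma=\{n:y(n)=\sigma(y)\text{ for all }y\in\dom\sigma\}
\]
is infinite. By maximality, every $x\in2^\omega$ is eventually constant on some $b_\sigma$. For $k\in\omega$, $\tau\colon2^k\to2$ and $\varepsilon\in2$, let $Y_{\tau,\varepsilon}$ be the set of those $x$ that are eventually equal to $\varepsilon$ on some $b_\sigma$ such that $\sigma(y)=\tau(y\restriction k)$ for all $y\in\dom\sigma$. These countably many sets cover $2^\omega$.

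If $x_1,x_2,x_3\in Y_{\tau,\varepsilon}$, then their witnesses $\sigma_1,\sigma_2,\sigma_3$ are compatible. So $x_1+x_2+x_3$ is eventually equal to $\varepsilon$ on the infinite set $b_{\sigma_1\cup\sigma_2\cup\sigma_3}$. Thus $Y_{\tau,\varepsilon}+Y_{\tau,\varepsilon}+Y_{\tau,\varepsilon}$ misses the dense set of sequences that are eventually equal to $1-\varepsilon$. This contradicts $\PT$.
\end{proof}

\section{Concluding remarks}

The two halves of the proof fit together because the transversals place no constraint on how closed flats may be amalgamated. An operation $F_s$ only refers to a single flat and to the flat that it enumerates. A maximal independent set in a general graph is different, since it restricts the relative position of any two of its points. Our argument therefore does not settle the case that lies between equivalence relations and hypergraphs.

\begin{quest}
Assume $\ZF+\DC$ and that every graph on the reals has a maximal independent set. Is there a Hamel basis, or an ultrafilter on $\omega$?
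\end{quest}

The transversals of $N$ are defined from a large structure in the ground model, and we have made no attempt to control their complexity. In view of the definability results of \cite{Schr} and \cite{Sch1}, it is natural to ask for a projective version of Theorem~\ref{thm:app}.

\begin{quest}
Is it consistent with $\ZFC$ that every projective equivalence relation has a projective transversal, while there is no projective Hamel basis?
\end{quest}

\end{document}
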